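\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[A short proof of rank-finiteness]{A short proof of rank-finiteness for $G$-crossed braided fusion categories}
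\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jones, Morrison, Nikshych and Rowell that there are finitely many $G$-crossed braided fusion categories of each rank. One elementary bound on the rank of the Drinfeld center replaces their case analysis. Rank-finiteness for modular categories is not assumed. It is recovered along the way, without the congruence subgroup theorem or Galois symmetry.
\end{abstract}
\maketitle

\section{Introduction}

Ostrik \cite{O1} asked whether fixing the rank of a fusion category leaves only finitely many possibilities. This is so for weakly integral categories by \cite{ENO}, and for modular (and modularizable) categories by work of Bruillard, Ng, Rowell and Wang \cite{BNRW}. Jones, Morrison, Nikshych and Rowell \cite{JMNR} deduced from the modular case that it is so for all braided fusion categories, and for all $G$-crossed braided fusion categories with $G$ a finite group. The purpose of this note is to give a simpler proof of their theorem (Theorem~\ref{main} and Corollary~\ref{crossed}).

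The known proof has two layers. In \cite{JMNR} a braided category is de-equivariantized until it is non-degenerate or slightly degenerate. These two cases are reduced separately to modular categories, using a rank bound for invertible bimodule categories which comes from Lagrangian algebras. The result is then transported back by counting group actions. In \cite{BNRW} the order of the $T$-matrix of a modular category is bounded by means of the congruence subgroup theorem and Galois symmetry \cite{NS3,DLN}. A Cauchy theorem turns this into a bound on the primes dividing the dimension, and Evertse's theorem on $S$-units finishes the proof.

We replace the first layer by the inequality
\[
\rank(\Z(\C))\le \bigl(\rank(\C)\,\FPdim(\Z_{sym}(\C))\bigr)^2,
\]
which is proved in Section~\ref{sec:center} by counting simple summands. It makes no distinction between Tannakian and super-Tannakian symmetric centers. For a reader who grants \cite{BNRW}, as \cite{JMNR} does, it is all that is needed (Remark~\ref{shortcut}). In Section~\ref{sec:primes} we shorten the second layer as well, bounding the relevant primes directly by a lemma on sums of roots of unity.

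The use of the sphericalization, the center and Landau's theorem follows \cite{JMNR}. The plan of bounding primes and then solving an $S$-unit equation is that of \cite{BNRW}, and Evertse's theorem remains the deepest ingredient. Other borrowed ideas are credited where they occur.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$. Until Section~\ref{sec:main} we take $k=\CC$. Our general references are \cite{EGNO,DGNO}. We write $\Irr(\C)$ for the set of isomorphism classes of simple objects of $\C$, $\Gr(\C)$ for the Grothendieck ring, and $[X:Y]$ for the multiplicity of a simple object $Y$ in $X$. In a braided category, $\B'$ is the centralizer of a subcategory $\B$, and $\Z_{sym}(\C)=\C'$ is the symmetric center.

\subsection*{Characters}
Let $\C$ be a braided fusion category, and let $\tau(x)$ denote the coefficient of $\be$ in $x\in\Gr(\C)$. We extend $\tau$ linearly whenever scalars are extended. The commutative ring $\Gr(\C)$ has exactly $\rank(\C)$ characters $\chi:\Gr(\C)\to\CC$. Their values are algebraic integers, and $\chi(X^*)=\overline{\chi(X)}$. Put
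\[
e_\chi=\sum_{X\in\Irr(\C)}\chi(X^*)X,\qquad f_\chi=\chi(e_\chi)=\sum_{X\in\Irr(\C)}|\chi(X)|^2>0 .
\]
The numbers $f_\chi$ are the \emph{formal codegrees} \cite{O2}, and $\FPdim(\C)$ is one of them. Frobenius reciprocity gives $xe_\chi=\chi(x)e_\chi$, so the $e_\chi/f_\chi$ are the primitive idempotents of $\Gr(\C)\ot\CC$. Since $\tau(e_\chi)=1$, we have
\begin{equation}\label{chars}
e_\chi^2=f_\chi e_\chi,\qquad \psi(e_\chi)=0\ \text{ for }\psi\ne\chi,\qquad \sum_\chi \frac1{f_\chi}=1 .
\end{equation}

\subsection*{The center}
Let $\C$ be a spherical fusion category with dimension function $d$. Its center $\Z(\C)$ is a modular category \cite{Mu1}. The twists $\theta_A$ of its simple objects are roots of unity by Vafa's theorem \cite[Corollary 8.18.2]{EGNO}. Let $s(A,W)$ be the trace of the double braiding on $A\ot W$. It is symmetric and biadditive, and $s(A^*,W)=s(A,W^*)$. For simple $A$, the function $\chi_A=s(A,-)/d(A)$ is a character of $\Gr(\Z(\C))$. For a fusion subcategory $\B\subset\Z(\C)$,
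\begin{equation}\label{killing}
\sum_{W\in\Irr(\B)}d(W)s(V,W)=0\qquad\text{if $V$ is simple and }V\notin\B'.
\end{equation}
See \cite[Lemmas 2.4 and 2.13]{Mu2}.

The Frobenius--Schur indicator $\nu_m(X)$ is the trace of the rotation operator on $\Hom(\be,X^{\ot m})$. The $m$th power of this operator is the identity \cite[Theorem 5.1]{NS1}; in particular $\nu_1(X)=\tau(X)$. If $F:\Z(\C)\to\C$ is the forgetful functor and $X\in\Irr(\C)$, then \cite[Theorem 4.1]{NS2} states that
\begin{equation}\label{FS}
\dim(\C)\,\nu_m(X)=\sum_{A\in\Irr(\Z(\C))}[F(A):X]\,d(A)\,\theta_A^{\,m}.
\end{equation}

\subsection*{Classical finiteness results}
We also use the following theorems.
\begin{itemize}
\item (Ocneanu rigidity \cite[Theorems 2.28, 2.31 and Remark 2.33]{ENO}.) A based ring has finitely many categorifications up to equivalence. There are finitely many tensor functors between two fusion categories up to isomorphism, and a fusion category has finitely many braidings.
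\item (Deligne \cite{De}, Landau \cite{La}.) A symmetric fusion category is tensor equivalent to $\Rep(\Gamma)$ for a finite group $\Gamma$. There is a number $\lambda(r)$ such that $|\Gamma|\le\lambda(r)$ whenever $\rank(\Rep(\Gamma))\le r$.
\item (Van der Waerden \cite{vdW}.) For $n\ge2$ there is an integer $w(n)$ such that every coloring of $\{1,\dots,w(n)\}$ with at most $n$ colors has a monochromatic arithmetic progression of length $n$.
\item (Hermite \cite[Theorem III.2.13]{Ne}.) Only finitely many number fields of bounded degree are unramified outside a given finite set of primes.
\item (Evertse \cite{Ev}.) Fix $r$, a number field $L$ and a finite set $S$ of primes of $L$. The equation $x_1+\dots+x_r=1$ has finitely many solutions in $S$-units of $L$ for which no non-empty subsum vanishes.
\end{itemize}

\section{The rank of the center of a braided fusion category}\label{sec:center}

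\begin{proposition}\label{center}
Let $\C$ be a braided spherical fusion category of rank $r$, and let $\E=\Z_{sym}(\C)$. Then
\[
\rank(\Z(\C))\le r^2\FPdim(\E)^2\le r^2\lambda(r)^2 .
\]
\end{proposition}

\begin{proof}
The second inequality holds by the theorems of Deligne and Landau, so we prove the first.

The braiding $c$ gives two copies $\C_+,\C_-$ of $\C$ in $\Z(\C)$, in which an object $X$ carries the half-braiding $c_{X,-}$ or $c_{-,X}^{-1}$ respectively. Directly from the definitions, $\C_+\cap\C_-=\E$ and each of $\C_\pm$ is the centralizer of the other \cite[Section 7]{Mu1}. Let $\B$ be the fusion subcategory formed by the summands of the objects $U\ot W$ with $U\in\C_+$ and $W\in\C_-$, and their direct sums. Then $\B'\subset\C_+'\cap\C_-'=\E$.

For any simple objects $U,W$ of $\Z(\C)$, the number of simple summands of $U\ot W$ is at most
\begin{equation}\label{length}
\dim\End(U\ot W)=\sum_{V\in\Irr(\Z(\C))}[U^*\ot U:V]\,[W\ot W^*:V].
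\end{equation}
Here $[W\ot W^*:V]=[V\ot W:W]\le\FPdim(V)$, and likewise $[U^*\ot U:V]\le\FPdim(V)$. We use this in two ways.

First let $U\in\C_+$ and $W\in\C_-$. Only objects $V$ of $\C_+\cap\C_-=\E$ contribute to \eqref{length}, so the sum is at most $\sum_{V\in\Irr(\E)}\FPdim(V)^2=\FPdim(\E)$. Hence
\[
\rank(\B)\le r^2\FPdim(\E).
\]

Next, sort the simple objects $A$ of $\Z(\C)$ into classes according to the restriction of $\chi_A$ to $\Gr(\B)$. There are at most $\rank(\B)$ classes, so it remains to show that each has at most $\FPdim(\E)$ members. Suppose that $\chi_A$ and $\chi_{A_0}$ have the same restriction $\chi$. As in \cite[Theorem 3.4]{DGNO}, we compute, using that each $\chi_W$ is a character,
\[
0\ne d(A)d(A_0)f_\chi=\sum_{W\in\Irr(\B)}s(A,W)s(A_0^*,W)=\sum_{W\in\Irr(\B)}d(W)s(A\ot A_0^*,W).
\]
By \eqref{killing}, $A\ot A_0^*$ has a simple summand $U\in\B'\subset\E$. Equivalently, $A$ is a summand of $U\ot A_0$. By \eqref{length}, the number of simple summands of $U\ot A_0$ is at most
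\[
\sum_V[U^*\ot U:V]\FPdim(V)=\FPdim(U)^2 .
\]
Summing over $U\in\Irr(\E)$, we see that the class of $A_0$ has at most $\FPdim(\E)$ members.
\end{proof}

\begin{remark}\label{shortcut}
Since $\Z(\C)$ is modular and $\FPdim(\C)\le\FPdim(\Z(\C))$, Proposition~\ref{center} and the main theorem of \cite{BNRW} already bound $\FPdim(\C)$ in terms of $r$. A reader content with this can go straight to Section~\ref{sec:main}. The next section obtains the same bound without \cite{BNRW}.
\end{remark}

\section{Primes dividing the formal codegrees}\label{sec:primes}

We first show that, for a large prime $p$, the $p$-parts can be erased from a short linear relation among roots of unity. Results of this kind go back to Mann \cite{Ma}; see also \cite{DZ}. Finding progressions among power residues by van der Waerden's theorem is an old device, cf.\ \cite{Br}.

\begin{lemma}\label{roots}
Let $n\ge2$ and let $p>w(n)$ be a prime. Suppose that $\sum_{i=1}^n a_i\theta_i=0$, where the $\theta_i$ are roots of unity and the $a_i$ lie in a number field $K$ of degree at most $n$. Write $\theta_i=\xi_i\zeta_i$, with $\xi_i$ of order prime to $p$ and $\zeta_i$ of $p$-power order. Then $\sum_{i=1}^n a_i\xi_i=0$.
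\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $p^m$th root of unity, $m\ge1$, such that every $\zeta_i$ is a power of $\omega$. Put $K_0=\QQ(\xi_1,\dots,\xi_n)$ and $K_1=KK_0$. We have $[K_0(\omega):K_0]=\varphi(p^m)$ and $[K_1:K_0]\le n$, so $H=\Gal(K_1(\omega)/K_1)$ has index at most $n$ in $(\ZZ/p^m\ZZ)^\times$.

Color $1,\dots,p-1$ by their cosets modulo $H$. Some coset contains a progression $u+jv$, $0\le j<n$, with $0<u,v<p$. Then $t=v/u$ is a unit modulo $p^m$, and $1+jt\in H$ for $0\le j<n$. Applying these automorphisms to the relation gives
\[
\sum_{i=1}^n a_i\theta_i\,(\zeta_i^{\,t})^j=0,\qquad 0\le j<n .
\]
Raising to the power $t$ keeps distinct values of $\zeta_i$ distinct. So, by the Vandermonde determinant, $\sum_{i:\,\zeta_i=\zeta}a_i\theta_i=0$ for each $\zeta$. Divide this equation by $\zeta$ and sum over $\zeta$.
\end{proof}

The next proof compares indicators with the Frobenius map, an idea taken from the Cauchy theorems of \cite{KSZ,NS2,BNRW}. Lemma~\ref{roots} allows us to do so whether or not $p$ divides the order of the twist.

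\begin{proposition}\label{primes}
Let $\C$ be a braided spherical fusion category with $\rank(\Z(\C))<n$, and let $L$ be the field generated by the values of all characters of $\Gr(\C)$. Let $\pp$ be a prime of $L$ lying over a prime $p>w(n)$. Then $\pp$ divides no formal codegree of $\C$, and $\pp$ is unramified over $\QQ$.
\end{proposition}

\begin{proof}
Choose a power $q>1$ of $p$ such that $\theta_A^{\,q}$ is the prime-to-$p$ part of $\theta_A$ for every $A\in\Irr(\Z(\C))$. Any sufficiently large power of $p$ which is $1$ modulo the orders of these parts will do.

Let $X\in\Irr(\C)$. Formula \eqref{FS} with $m=1$ reads
\[
\sum_A[F(A):X]\,d(A)\,\theta_A-\dim(\C)\tau(X)\cdot1=0 .
\]
This relation has at most $n$ terms. Its coefficients lie in the field $d(\Gr(\C)\ot\QQ)$, whose degree is at most $\rank(\C)<n$. By Lemma~\ref{roots} it remains true with $\theta_A^{\,q}$ in place of $\theta_A$, which means that $\nu_q(X)=\tau(X)$. On the other hand, $\nu_q(X)$ is a sum of $\dim\Hom(\be,X^{\ot q})=\tau(X^q)$ roots of unity of order dividing $q$. Each of them is congruent to $1$ modulo any prime above $p$. Therefore
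\[
\tau(X^q)\equiv\tau(X)\pmod p .
\]
Now compute in $\Gr(\C)\ot\mathcal{O}_L/\pp$. This is a commutative ring of characteristic $p$, so the $q$th power map is additive. By \eqref{chars},
\[
f_\chi^{\,q-1}=\tau(e_\chi^{\,q})\equiv\sum_{X\in\Irr(\C)}\chi(X^*)^q\,\tau(X^q)\equiv\chi(\be)^q=1\pmod\pp .
\]
This proves the first claim.

The extension $L/\QQ$ is Galois, and its Galois group permutes the characters faithfully. If $\sigma$ lies in the inertia group of $\pp$, then $(\sigma\circ\chi)(e_\chi)\equiv\chi(e_\chi)=f_\chi\not\equiv0\pmod\pp$. By \eqref{chars} this forces $\sigma\circ\chi=\chi$ for all $\chi$, so $\sigma=1$.
\end{proof}

\begin{corollary}\label{dimension}
The Frobenius--Perron dimensions of the braided spherical fusion categories of a given rank $r$ form a finite set.
\end{corollary}

\begin{proof}
By Proposition~\ref{center} we may take $n=r^2\lambda(r)^2+1$ in Proposition~\ref{primes}. The field $L$ has degree at most $r!$ and is unramified at the primes $p>w(n)$. By Hermite's theorem there are finitely many possible fields $L$.

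Fix one, and let $S$ be the set of its primes lying over primes $p\le w(n)$. The $r$ numbers $1/f_\chi$ are $S$-units of $L$ with sum $1$. They are positive, so no subsum vanishes. By Evertse's theorem the $f_\chi$ belong to a finite set, and $\FPdim(\C)$ is one of them.
\end{proof}

\section{Rank-finiteness}\label{sec:main}

We return to an arbitrary algebraically closed field $k$ of characteristic $0$, and no longer assume a spherical structure.

\begin{theorem}\label{main}
For each $r$, the braided fusion categories of rank at most $r$ have bounded Frobenius--Perron dimension and fall into finitely many equivalence classes.
\end{theorem}

\begin{proof}
A braided fusion category $\C$ is given by finitely many structure constants. It is therefore defined over a countable algebraically closed subfield of $k$, which embeds in $\CC$. Changing the field in this way preserves $\Gr(\C)$, so in bounding $\FPdim(\C)$ we may assume $k=\CC$.

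Let $\tilde\C$ be the sphericalization of $\C$ \cite[Remark 3.1 and Proposition 5.14]{ENO}. It is a spherical fusion category with $\rank(\tilde\C)=2\rank(\C)$ and $\FPdim(\tilde\C)=2\FPdim(\C)$. It inherits the braiding of $\C$, since the double dual functor preserves the braiding. Corollary~\ref{dimension}, applied to $\tilde\C$, gives $\FPdim(\C)\le M(r)$ for a constant $M(r)$.

For simple $X,Y,W$ we then have $[X\ot Y:W]\le\FPdim(X)\FPdim(Y)\le M(r)$. So there are finitely many possible rings $\Gr(\C)$, and Ocneanu rigidity completes the proof.
\end{proof}

\begin{corollary}\label{crossed}
For each finite group $G$ and each $r$, the $G$-crossed braided fusion categories of rank $r$ fall into finitely many equivalence classes.
\end{corollary}

\begin{proof}
Let $\C=\bigoplus_{g\in G}\C_g$ be such a category. The component $\C_e$ is braided of rank at most $r$, and all non-zero components have the same Frobenius--Perron dimension \cite[Proposition 8.20]{ENO}. The equivariantization $\C^G$ is a braided fusion category with
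\[
\rank(\C^G)\le\FPdim(\C^G)=|G|\FPdim(\C)\le|G|^2M(r).
\]
By Theorem~\ref{main} there are finitely many possibilities for $\C^G$. By Ocneanu rigidity there are finitely many for the embedding $\Rep(G)\hookrightarrow\C^G$. These data determine $\C$ as a $G$-crossed braided category \cite[Theorem 4.44]{DGNO}.
\end{proof}

\begin{remark}
The grading in Corollary~\ref{crossed} need not be faithful. If it is required to be faithful, then $|G|\le r$, so the finiteness persists when $G$ is allowed to vary.
\end{remark}

\end{document}
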